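\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{criteria}{Theorems (3.3) and (3.5)}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\title{Convexity, integral points and entire curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of Autissier's theorem on the quasi-hyperbolicity of the complement of $d\delta$ almost ample divisors in a projective variety of dimension $d$. Its geometric part uses no intersection numbers, Riemann--Roch formula, higher cohomology or fixed point theorem. It rests on a convexity property of $h^0$ and on a minimum taken over a finite set.

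\section{Introduction}

Let $X$ be a projective variety over a number field $K$, and let $D$ be an effective divisor on $X$. Lang and Vojta conjecture that integral points on $X-D$ are never Zariski dense when $X$ is smooth, $D$ has normal crossings and $K_X+D$ is big. The method of Corvaja and Zannier \cite{CZ} yields results of this kind when $D$ has many components. Our purpose is to simplify the proof of the main theorem of \cite{Aut} (the definitions are in Section 2).

\begin{theorem}[Autissier]\label{main}
Let $X$ be a projective variety of dimension $d\ge2$ over $K$. Let $\delta\ge2$ be an integer and $r=d\delta$. Let $D_1,\dots,D_r$ be almost ample effective divisors such that any two meet properly and no point lies on more than $\delta$ of them. Then $Y=X-\bigcup_iD_i$ is arithmetically quasi-hyperbolic. In particular, no $S$-integral subset of $Y(K)$ is Zariski dense.
\end{theorem}

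An earlier theorem of Levin \cite[Theorem 10.4A]{Lev} required $r>2\lfloor(\delta+1)/2\rfloor d$. The later theorems of Autissier \cite{Aut2} and Ru--Vojta \cite{RV} ask that the whole family meet properly. Those of Ru--Wang \cite{RW} allow excess intersections, but measure all the divisors against one ample class.

The main difficulty in Theorem \ref{main} is to find $L=\sum_im_iD_i$, with all $m_i\ge1$, such that
\begin{equation}\label{goal}
\sum_{k\ge1}h^0(L-kD_i)>\frac\delta2\,m_i\,h^0(L)\qquad(1\le i\le r).
\end{equation}
The known route has three steps. One first finds real weights that equalize certain intersection numbers, by Brouwer's theorem \cite{Aut} or by Lagrange multipliers \cite[\S9]{Lev}. One then proves a Morse inequality with a second order term \cite[Lemme 4.2]{Aut}; this uses Riemann--Roch, uniform bounds on the cohomology of nef divisors, and Bertini's irreducibility theorem. Finally one approximates the weights by rationals and passes to a large multiple. The later papers \cite{RV,HL} still quote this Morse inequality.

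We obtain \eqref{goal} directly from two elementary lemmas. The function $k\mapsto h^0(L-kD_i)$ is convex, because its second difference is the codimension of a subspace, and counting monomials bounds that codimension from below (Lemma \ref{convex}). Its initial slope is small when the integer vector $m$ minimizes $h^0(L)/\prod_i(m_i+1)^\gamma$ on a large box, for $\gamma$ slightly above $1/\delta$ (Lemma \ref{weights}). The argument tolerates base points. As a result, \emph{for smooth $X$ it proves Theorem \ref{main}, and Theorem \ref{mainC} below, with ``almost ample'' weakened to ``big''}.

For completeness we also prove the second arithmetic theorem of \cite{Aut}, by a separate argument.

\begin{theorem}[Autissier]\label{second}
Let $X$ be a projective variety of dimension $d\ge2$ over $K$, and let $D_1,\dots,D_r$, with $r\ge2d$, be ample effective divisors that meet properly. If $\sum_jD_j-2dD_i$ is nef for each $i$, then $Y=X-\bigcup_iD_i$ is arithmetically quasi-hyperbolic.
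\end{theorem}

The same geometry gives the two analytic theorems of \cite{Aut}.

\begin{theorem}[Autissier]\label{mainC}
Under the hypotheses of Theorem \ref{main}, with $\mathbb C$ in place of $K$, the variety $Y$ is Brody quasi-hyperbolic. In particular, no entire curve in $Y$ is Zariski dense.
\end{theorem}

\begin{theorem}[Autissier]\label{secondC}
Under the hypotheses of Theorem \ref{second}, with $\mathbb C$ in place of $K$, the variety $Y$ is Brody quasi-hyperbolic.
\end{theorem}

The only deep results we use are Vojta's forms of the subspace theorem and of Cartan's theorem, on which \cite{Aut} also depends.

What is new here is the proof of \eqref{goal}. Lemma \ref{convex} starts from Castelnuovo's pencil trick, and it takes the place of the algebraic Morse inequality (see \cite[Proposition 5.1]{LX} for movable classes). Lemma \ref{weights} is a discrete relative of Levin's minimization of a self-intersection number at fixed product of the weights.

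The other ideas are borrowed. The criteria of Section 3 are variants of those in \cite{CZ}, \cite[\S8]{Lev} and \cite{RV}. Instead of the weighted filtrations of \cite{Aut}, we use one basis for each pair of divisors. That device is \cite[Lemma 3.2]{CZ}; see also \cite{Lev}, \cite{Bilu} and \cite[\S3]{HLX}. Section 5 is a direct version of the approach of Evertse--Ferretti \cite{EF} and Heier--Levin \cite{HL}; a similar average over monomials appears in \cite[\S2.3]{RW}.

\section{Definitions and statements}

\subsection{Geometry}

Let $K$ be a field of characteristic zero. Varieties are quasi-projective and geometrically integral, and divisors are Cartier. Let $X$ be a projective variety of dimension $d\ge2$ over $K$. For a divisor $E$ we put
$$\Gamma(E)=\{f\in K(X)^*: E+\dv f\text{ is effective}\}\cup\{0\},\qquad h^0(E)=\dim\Gamma(E).$$
Suppose that $E$ is effective. Then $\Gamma(E)$ contains $1$ and consists of functions regular on $X-E$, so a basis defines a morphism $\Phi_E$ from $X-E$ to a projective space. We write $1_E$ for the canonical section of $\mathcal O_X(E)$.

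\begin{definition}
A divisor $E$ is {\bf big} if $\liminf_n h^0(nE)/n^d>0$. It is {\bf almost ample} if it is big and has a positive multiple without base points. It is {\bf nef} if its degree on every curve is nonnegative.
\end{definition}

\begin{definition}
Effective divisors $D,D'$ {\bf meet properly} if $\mathcal O_X(-D)\cap\mathcal O_X(-D')=\mathcal O_X(-D-D')$. A larger family {\bf meets properly} if the local equations of each subfamily form a regular sequence at every point of its intersection.
\end{definition}

For two divisors, the condition says that a local equation of $D'$ is not a zero divisor modulo one of $D$. It therefore passes to all multiples $aD$, $bD'$.

\begin{definition}
In this paper an effective divisor $D$ is called {\bf mobile} if $\Phi_D$ is generically finite and, for each effective divisor $E$, the divisor $D+\dv t$ meets $E$ properly for general $t\in\Gamma(D)$.
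\end{definition}

\begin{remark}
If $D$ is effective and big, then $\Phi_{nD}$ is generically finite for all sufficiently divisible $n$ \cite[\S2.2.A]{Laz}. If such an $nD$ has no base points, it is mobile, since a general member of $|nD|$ avoids the finitely many associated points of $E$. If instead $X$ is smooth, then $nD$ minus the fixed part of $|nD|$ is mobile. Indeed, it is effective, it has the same space $\Gamma$ as $nD$, and a general member of its linear system shares no component with $E$.
\end{remark}

Let $D_1,\dots,D_r$ be effective divisors such that no point lies on more than $\delta$ of them, where $1\le\delta<r$.

\begin{definition}
Let $L=\sum_im_iD_i$ with integers $m_i\ge1$, and let $q=h^0(L)$. We call $L$ {\bf admissible} if $\Phi_L$ is generically finite and there is $p\in\{1,\dots,\delta\}$ with the following property. For each set $I$ of $p$ indices, there are a basis $B_I$ of $\Gamma(L)$ and integers $(a_i)_{i\in I}$ such that
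$$\prod_{f\in B_I}f\in\Gamma\Bigl(qL-\sum_{i\in I}a_iD_i\Bigr)\qquad\text{and}\qquad a_i>\frac\delta p\,qm_i\quad(i\in I).$$
\end{definition}

The next two statements are proved in Sections 4 and 5.

\begin{theorem}\label{geo1}
Suppose that $\delta\ge2$ and $r=d\delta$, that the $D_i$ are mobile, and that any two meet properly. Then some $\sum_im_iD_i$ is admissible, with $p=2$.
\end{theorem}

\begin{theorem}\label{geo2}
Suppose that $r\ge2d$, that the $D_i$ are ample and meet properly, and that each $\sum_jD_j-2dD_i$ is nef. Then some multiple of $\sum_jD_j$ is admissible, with $p=\delta=d$.
\end{theorem}

\subsection{Hyperbolicity}

\begin{definition}
Let $Y$ be a variety over a number field $K$. Let $K'/K$ be a finite extension and $S$ a finite set of places of $K'$. A set $\mathcal E\subset Y(K')$ is {\bf $S$-integral} if $\mathcal E\subset\mathcal Y(O_{K',S})$ for some integral quasi-projective model $\mathcal Y$ of $Y_{K'}$ over the ring $O_{K',S}$ of $S$-integers. We call $Y$ {\bf arithmetically quasi-hyperbolic} if there is a closed set $Z\ne Y$ such that $\mathcal E-Z$ is finite for all such $K'$, $S$ and $\mathcal E$.
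\end{definition}

\begin{definition}
A complex variety $Y$ is {\bf Brody quasi-hyperbolic} if some closed set $Z\ne Y$ contains the image of every entire curve, that is, of every nonconstant holomorphic map $\mathbb C\to Y(\mathbb C)$.
\end{definition}

\begin{criteria}
Suppose that some $\sum_im_iD_i$ is admissible, and let $Y$ be a nonempty open subset of $X-\bigcup_iD_i$. Then $Y$ is arithmetically quasi-hyperbolic if $K$ is a number field, and Brody quasi-hyperbolic if $K=\mathbb C$.
\end{criteria}

To deduce Theorems \ref{main} and \ref{mainC}, or their variants for big divisors on a smooth variety, use the Remark to replace each $D_i$ by a mobile divisor contained in a multiple of $D_i$. The hypotheses on intersections persist and the complement still contains $Y$, so Theorem \ref{geo1} and the criteria apply. Theorems \ref{second} and \ref{secondC} follow from Theorem \ref{geo2} and the criteria.

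\section{Proof of the criteria}

\subsection{A local estimate}

Throughout this section, $L=\sum_im_iD_i$ is admissible and $Y$ is a nonempty open subset of $X-\bigcup_iD_i$. Fix a basis $f_1=1,f_2,\dots,f_q$ of $\Gamma(L)$, and put $\Phi=(f_1:\dots:f_q):Y\to\mathbb P^{q-1}$. We view each $B_I$ as a basis of the linear forms in $q$ variables. Choose a closed set $Z_0\ne Y$ such that $\Phi$ has finite fibres on $Y-Z_0$. No hyperplane, even over $\overline K$, contains $\Phi(Y)$.

Let $F$ be a completion of a finite extension of the number field $K$, or let $F=K=\mathbb C$. For $P\in Y(F)$, put $\|P\|=\max_l|f_l(P)|\ge1$.

\begin{lemma}\label{local}
There is $\varepsilon>0$, independent of $F$, such that
$$\max_I\sum_{f\in B_I}\log\frac{\|P\|}{|f(P)|}\ge(q+\varepsilon)\log\|P\|-O(1)\qquad(P\in Y(F)),$$
where $O(1)$ does not depend on $P$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $a_i\ge\frac\delta p(q+\varepsilon)m_i$ for every $I$ and every $i\in I$. Give each $\mathcal O_X(D_i)$ a continuous metric on the compact space $X(F)$, scaled so that $\lambda_i=-\log\|1_{D_i}\|\ge0$. Put $\lambda=\sum_im_i\lambda_i$. A global section has bounded norm, so for any integers $b_i$,
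\begin{equation}\label{size}
f\in\Gamma\Bigl(\sum_ib_iD_i\Bigr)\quad\Longrightarrow\quad\log|f|\le\sum_ib_i\lambda_i+O(1)\ \text{ on }Y(F).
\end{equation}
In particular $\log\|P\|\le\lambda(P)+O(1)$.

Arrange the numbers $m_i\lambda_i(P)$ in decreasing order. Those after the first $\delta$ are $O(1)$, because the maximum of any $\delta+1$ of the functions $\|1_{D_i}\|$ is continuous and positive on $X(F)$. Let $I$ index the first $p$. Their mean is at least the mean of the first $\delta$, so
$$\lambda(P)\le\frac\delta p\sum_{i\in I}m_i\lambda_i(P)+O(1).$$
Applying \eqref{size} to the product of the elements of $B_I$, we get
$$\sum_{f\in B_I}\log|f(P)|\le q\lambda(P)-\sum_{i\in I}a_i\lambda_i(P)+O(1)\le-\varepsilon\lambda(P)+O(1).$$
The right side is at most $-\varepsilon\log\|P\|+O(1)$, as required.
\end{proof}

\subsection{The arithmetic case}

Let $K$ be a number field. For a place $v$ of a finite extension $K'$, let $|\cdot|_v$ extend the usual absolute value of $\mathbb Q_v$, and put $n_v=[K'_v:\mathbb Q_v]/[K':\mathbb Q]$. The height of $x\in\mathbb P^{q-1}(K')$ is $h(x)=\sum_vn_v\log\|x\|_v$, where $\|x\|_v=\max_l|x_l|_v$. We quote the subspace theorem of Schmidt and Schlickewei, with Vojta's uniform exceptional set.

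\begin{proposition}[\cite{V1}]\label{schmidt}
Let $(B_I)$ be a finite family of bases of the linear forms on $K^q$. There is a finite union $\mathcal H$ of hyperplanes of $\mathbb P^{q-1}_{\overline K}$ with the following property. For every finite extension $K'/K$, every finite set $S$ of places of $K'$ and every $\eta>0$, all but finitely many $x\in\mathbb P^{q-1}(K')-\mathcal H$ satisfy
$$\sum_{v\in S}n_v\max_I\sum_{\ell\in B_I}\log\frac{\|x\|_v}{|\ell(x)|_v}\le(q+\eta)h(x).$$
\end{proposition}

\begin{theorem}
The variety $Y$ is arithmetically quasi-hyperbolic.
\end{theorem}

\begin{proof}
Add to $\mathcal H$ its conjugates over $K$, and put $Z=Z_0\cup\Phi^{-1}(\mathcal H)\ne Y$. Let $\mathcal E\subset Y(K')$ be $S$-integral. Each $f_l$ becomes regular on the model $\mathcal Y$ once finitely many primes are inverted. We may thus enlarge $S$ so that it contains the archimedean places and $f_l(\mathcal E)\subset O_{K',S}$ for all $l$. Since $f_1=1$, we then have $h(\Phi(P))=\sum_{v\in S}n_v\log\|P\|_v$ for $P\in\mathcal E$.

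Sum Lemma \ref{local} over $v\in S$ with the weights $n_v$, and apply Proposition \ref{schmidt} with $\eta=\varepsilon/2$. This shows that $h$ is bounded on $\Phi(\mathcal E-Z)$. That set is finite by Northcott's theorem, and hence so is $\mathcal E-Z$.
\end{proof}

\subsection{The analytic case}

Let $K=\mathbb C$. For a holomorphic map $x:\mathbb C\to\mathbb C^q-\{0\}$, put $T_x(\rho)=\int_0^{2\pi}\log\|x(\rho e^{i\theta})\|\frac{d\theta}{2\pi}$, with the maximum norm. If the induced map $[x]:\mathbb C\to\mathbb P^{q-1}$ is not constant, then $T_x(\rho)\to\infty$ as $\rho\to\infty$. We quote Vojta's form of Cartan's theorem.

\begin{proposition}[\cite{V2}]\label{cartan}
Let $(B_I)$ be a finite family of bases of the linear forms on $\mathbb C^q$. There is a finite union $\mathcal H$ of hyperplanes with the following property. If $[x]$ is nonconstant with image not contained in $\mathcal H$, and $\eta>0$, then
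$$\int_0^{2\pi}\max_I\sum_{\ell\in B_I}\log\frac{\|x(\rho e^{i\theta})\|}{|\ell(x(\rho e^{i\theta}))|}\,\frac{d\theta}{2\pi}\le(q+\eta)T_x(\rho)$$
for all $\rho>0$ outside a set of finite Lebesgue measure.
\end{proposition}

\begin{theorem}
The variety $Y$ is Brody quasi-hyperbolic.
\end{theorem}

\begin{proof}
Put $Z=Z_0\cup\Phi^{-1}(\mathcal H)\ne Y$. Suppose that $\psi$ is an entire curve in $Y$ not contained in $Z$, and let $x=(f_l\circ\psi)_l$. Then $[x]$ is nonconstant, because $\Phi$ has finite fibres on $Y-Z_0$. Integrate Lemma \ref{local} over circles and apply Proposition \ref{cartan} with $\eta=\varepsilon/2$. This bounds $T_x$ outside a set of finite measure, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{geo1}}

We begin with the convexity of $h^0$.

\begin{lemma}\label{convex}
Let $D$ be mobile, $M$ effective, $j\in\mathbb Z$, and $E=M+jD$. Then
$$h^0(E)-2h^0(E-D)+h^0(E-2D)$$
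is nonnegative. If $j\ge0$, it is at least $\binom{j+d-2}{d-2}$.
\end{lemma}

\begin{proof}
Choose $s\in\Gamma(D)$ general, and then $t\in\Gamma(D)$ general. The divisors $D'=D+\dv s$ and $D''=D+\dv t$ meet properly. Hence the subspaces
$$s\,\Gamma(E-D)=\Gamma(E-D')\qquad\text{and}\qquad t\,\Gamma(E-D)=\Gamma(E-D'')$$
of $\Gamma(E)$ intersect in $\Gamma(E-D'-D'')$, which has dimension $h^0(E-2D)$. The number in the statement is therefore the codimension in $\Gamma(E)$ of their sum $V$.

Now let $j\ge0$. Put $X^\circ=X-(D\cup M)$. Every function in $V$ vanishes on $W=\{s=t=0\}\subset X^\circ$. Write $\Phi_D=(1:x_1:\dots:x_N)$. The closure $X'$ of $\Phi_D(X^\circ)$ has dimension $d$, and $\Phi_D(X^\circ)$ contains a dense open subset $U$ of $X'$. The general linear space $\{s=t=0\}$ meets $X'$ in dimension at least $d-2\ge0$, and it meets $X'-U$ in dimension less than $d-2$ (not at all if $d=2$). So $\Phi_D(W)$ is nonempty, of dimension at least $d-2$.

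Consequently some $d-2$ of the functions $x_l$ satisfy no nontrivial polynomial relation on $W$. The polynomials of degree at most $j$ in these functions form a subspace of $\Gamma(jD)\subset\Gamma(E)$. It has dimension $\binom{j+d-2}{d-2}$ and meets $V$ only in $0$.
\end{proof}

Assume from now on the hypotheses of Theorem \ref{geo1}. For $m\in\mathbb Z_{\ge0}^r$, put $H(m)=h^0(\sum_im_iD_i)$. Let $e_1,\dots,e_r$ be the standard basis of $\mathbb Z^r$.

\begin{lemma}\label{weights}
There is a constant $C>0$ such that, for every $\gamma\in(1/\delta,1]$, some $m\in\mathbb Z_{\ge1}^r$ satisfies
$$H(m)\le Cm_i^d\qquad\text{and}\qquad H(m)\le\Bigl(1+\frac\gamma{m_i}\Bigr)H(m-e_i)\qquad(1\le i\le r).$$
\end{lemma}

\begin{proof}
Put $|m|=1+\max_im_i$ and $\pi(m)=\prod_i(m_i+1)$. Each $\Gamma(D_i)$ contains $1$ and $d$ algebraically independent functions, and $h^0(n\sum_iD_i)=O(n^d)$. So there is a constant $c_0$ such that
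$$|m|^d/d!\le H(m)\le c_0|m|^d\qquad(m\in\mathbb Z_{\ge0}^r).$$
Let $m$ minimize $H/\pi^\gamma$ on $\{0,\dots,N\}^r$. Comparison with $(N,\dots,N)$ gives
\begin{equation}\label{box}
H(m)\le c_0\,\pi(m)^\gamma(N+1)^{-r(\gamma-1/\delta)}\le c_0\,\pi(m)^{1/\delta},
\end{equation}
since $d=r/\delta$ and $\pi(m)\le(N+1)^r$. With $c_1=(d!\,c_0)^\delta$, it follows that
$$|m|^r\le(d!\,H(m))^\delta\le c_1\pi(m)\le c_1|m|^{r-1}(m_i+1).$$
Thus $|m|\le c_1(m_i+1)$ for all $i$.

As $H(m)\ge1$, the first inequality in \eqref{box} forces $|m|\to\infty$ when $N\to\infty$. For large $N$ we therefore have $m_i\ge1$ for all $i$. The first assertion then holds with $C=c_0(2c_1)^d$, which does not depend on $\gamma$. Comparison with $m-e_i$ gives the second, because $(1+1/m_i)^\gamma\le1+\gamma/m_i$.
\end{proof}

\begin{proposition}\label{key}
Some $L=\sum_im_iD_i$ with all $m_i\ge1$ satisfies \eqref{goal}.
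\end{proposition}

\begin{proof}
Choose $\eta\in(0,1]$ with $\delta\eta C<1/(d-1)!$, and take $m$ from Lemma \ref{weights} with $\gamma=(1+\eta)/\delta$. Fix $i$ and write
$$n=m_i,\quad u_k=h^0(L-kD_i),\quad q=u_0,\quad g=u_0-u_1,\quad w_l=u_l-2u_{l+1}+u_{l+2}.$$
Then $u_k=q-kg+\sum_{0\le l<k}(k-1-l)w_l$, and so
\begin{equation}\label{taylor}
\sum_{k=1}^{\delta n}u_k=\delta nq-\frac{\delta n(\delta n+1)}2\,g+\sum_{0\le l<\delta n}\binom{\delta n-l}2w_l .
\end{equation}
Lemma \ref{weights} gives $nq\le(n+\gamma)(q-g)$, that is, $(n+\gamma)g\le\gamma q$. Multiplying by $\delta$, we get $(\delta n+1)g\le(1+\eta)q$.

Apply Lemma \ref{convex} with $D=D_i$, $M=L-nD_i$ and $j=n-l$. All the $w_l$ are nonnegative, and
$$\sum_{0\le l<n}w_l\ge\sum_{j=1}^n\binom{j+d-2}{d-2}=\binom{n+d-1}{d-1}-1\ge\frac{n^{d-1}}{(d-1)!}.$$
For $l<n$ we have $\binom{\delta n-l}2\ge n^2/2$, since $\delta\ge2$. Hence \eqref{taylor} yields
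$$\sum_{k\ge1}u_k\ge\frac{\delta nq}2+\frac n2\Bigl(\frac{n^d}{(d-1)!}-\delta\eta q\Bigr).$$
The last term is positive because $q\le Cn^d$.
\end{proof}

It remains to construct the bases. The following is the filtration lemma of Corvaja and Zannier \cite[Lemma 3.2]{CZ}, in the form we need.

\begin{lemma}\label{pair}
Let $L$ be effective and $q=h^0(L)$. Let $D,D'$ be nonzero effective divisors that meet properly. Put $a=\sum_{k\ge1}h^0(L-kD)$ and $a'=\sum_{k\ge1}h^0(L-kD')$. Then $\Gamma(L)$ has a basis whose product lies in $\Gamma(qL-aD-a'D')$.
\end{lemma}

\begin{proof}
The spaces $\Gamma(L-kD)$ and $\Gamma(L-kD')$ vanish for large $k$. For nonzero $f\in\Gamma(L)$, let $\mu(f)$ be the largest $k$ with $f\in\Gamma(L-kD)$, and define $\mu'(f)$ likewise with $D'$. Choose a basis $B$ maximizing $\sum_{f\in B}(\mu(f)+\mu'(f))$.

We claim that $B$ contains a basis of each $\Gamma(L-kD)$. Otherwise some nonzero $f\in\Gamma(L-kD)$ is a combination of elements of $B$ with $\mu<k$. Among those that occur, let $f_0$ have the least $\mu'$. Then $\mu(f)>\mu(f_0)$ and $\mu'(f)\ge\mu'(f_0)$, so exchanging $f_0$ for $f$ contradicts maximality.

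It follows that $\sum_{f\in B}\mu(f)=a$, and by symmetry $\sum_{f\in B}\mu'(f)=a'$. Since multiples of $D$ and $D'$ meet properly, each $f\in B$ lies in $\Gamma(L-\mu(f)D-\mu'(f)D')$. Taking the product gives the result.
\end{proof}

Take $L$ from Proposition \ref{key}, and apply Lemma \ref{pair} to each pair $D_i,D_j$. The map $\Phi_L$ is generically finite because $\Gamma(L)\supset\Gamma(D_1)$. So $L$ is admissible with $p=2$. This proves Theorem \ref{geo1}, and with it Theorems \ref{main} and \ref{mainC}.

\section{Proof of Theorem \ref{geo2}}

Any $j$ of the $D_i$ intersect in codimension at least $j$, so we may take $\delta=d$. Fix a rational number $\theta$ with $d+1<\theta<2d$. Each $\sum_jD_j-\theta D_i$ is the sum of a nef class and an ample class, hence ample. Choose $N\ge1$ such that $b=N\theta$ is an integer and such that $A=N\sum_jD_j$ and all the $A-bD_i$ are very ample.

For $i=1,\dots,r$ in turn, choose $t_i\in\Gamma(A-bD_i)$ so that $E_i=A-bD_i+\dv t_i$ contains no component of any intersection of divisors among $D_1,\dots,D_r,E_1,\dots,E_{i-1}$. Then any $d$ of the $2r$ divisors $D_i,E_i$ have finite intersection. As a section of $\mathcal O_X(A)$, the element $t_i$ has divisor $bD_i+E_i$.

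Let $I$ be a set of $d$ indices. The sections $(t_i)_{i\in I}$ have finitely many common zeros; choose a section $t_0\in\Gamma(A)$ that vanishes at none of them. These $d+1$ sections define a morphism $X\to\mathbb P^d$, which is finite because $A$ is ample, and therefore surjective. So $R=\bigoplus_{n\ge0}\Gamma(nA)$ is a finitely generated graded module over the polynomial ring $K[t_0,(t_i)_{i\in I}]$, whose variables have degree one.

Take a maximal family $y_1,\dots,y_e$ of homogeneous elements of $R$ that is linearly independent over this ring, and let $n_1,\dots,n_e$ be their degrees. The quotient of $R$ by their span is a finitely generated torsion module, so it has dimension $O(n^{d-1})$ in degree $n$. Put $L=nA$ and $q=h^0(L)$, with $n$ large. The products $y_lt^\alpha$, where $t^\alpha$ runs over the monomials of degree $n-n_l$, can be completed to a basis $B_I$ of $\Gamma(L)$ by adding $O(n^{d-1})=o(q)$ elements.

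By symmetry, each variable occurs in these products with the same total exponent
$$\sigma=\sum_{l=1}^e\frac{n-n_l}{d+1}\binom{n-n_l+d}d\sim\frac{nq}{d+1}\qquad(n\to\infty).$$
Hence $\prod_{f\in B_I}f\in\Gamma(qL-b\sigma\sum_{i\in I}D_i)$. The multiplicities of $L$ are $m_i=nN$, and $b\sigma/(qm_i)$ tends to $\theta/(d+1)>1$. There are finitely many sets $I$, and $\Phi_L$ is an embedding. So $L$ is admissible with $p=\delta=d$ for all large $n$. \qed

\end{document}
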